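\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\cD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{The Optimal Adiabatic Error for Systems with Arbitrarily many
Eigenvalue Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constants, the largest possible error in the
adiabatic approximation for an eigenvalue with a twice differentiable
projector and a prescribed gap function $g$. If the derivative of the
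Hamiltonian is bounded, it is $\int_0^1\min\{1,\eps/g(s)^2\}\,ds$. A
weighted formula covers unbounded derivatives. Nothing is assumed about
the number or the shape of the crossings. This strengthens a theorem of
Joye, Monti, Gu\'erin and Jauslin, and gives the optimal exponents for
power law crossings. With a bounded derivative, these exponents are
attained even by analytic Hamiltonians. For the Floquet models of those
authors we lower the error from $\eps^{1/3}$ to $\eps^{1/2}$ and compute
the leading term.
\end{abstract}

\section{Introduction}

A molecule in a strong chirped laser pulse is described, in Floquet
theory, by a slowly varying quasi-energy operator
\[
K(s)=-i\,\varpi(s)\,\frac{\partial}{\partial\theta}+H(s,\theta),
\qquad s=\eps t .
\]
Its eigenvalues form ladders whose spacing is the effective frequency
$\varpi(s)$. When $\varpi$ goes through zero, one level can meet
infinitely many others in a finite interval of the slow time $s$. The
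usual adiabatic theorem then gives no estimate of the error.

Joye, Monti, Gu\'erin and Jauslin \cite{jmgj} proved an adiabatic
theorem for this situation. They assume that the crossings form two
separated sequences with a common limit, that the gap opens like a power
$|s-o_k|^\alpha$ at each crossing $o_k$, and that the intervals where it
does so are not too short. A single crossing costs $\eps^{1/(1+2\alpha)}$
in their estimate. For their Floquet models they state the bound
$O(\eps^p)$ for all $p<1/3$. They indicate that $p=1/3$ can be reached,
and suggest that this is the true order for such a pattern of crossings.

Our aim is to find the true order, both in the general setting and in
these models. Let $g(s)$ be the gap, and let $1/w(s)$ bound the size of
$H'(s)$ relative to $H(s)$. The answer to the general question is
\begin{equation}\label{Phi}
\Phi(\eps)=\int_0^1\min\Big\{1,\frac{\eps}{w(s)\,g(s)^2}\Big\}\,ds .
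\end{equation}
Theorem \ref{upper} bounds the error by $C\,\Phi(\eps)$, with no
hypothesis on the crossings. Theorem \ref{lower} gives, for each
admissible pair $(g,w)$, one Hamiltonian whose error is at least
$\Phi(\eps)/10$ for all $\eps\le1$. In particular, for $w=1$ the worst
error at a crossing of order $\alpha\ge1$ is of order
$\eps^{1/(2\alpha)}$. Theorem \ref{analytic} shows that analyticity in
$s$ does not improve this exponent.

For the gap and the weight of the Floquet models, $\Phi(\eps)$ is of order
$\eps^{1/3}$. The exponent $1/3$ is thus the best one that these data
can give. The models themselves do better: we show in Section
\ref{examples} that their error is $O(\eps^{1/2})$, and that this order is
attained.

\section{Adiabatic Theorem}
\subsection{Context}

With a gap, the adiabatic error is $O(\eps)$, see \cite{ka,asy}. Born and
Fock \cite{bf} found the rate $\eps^{1/(1+\alpha)}$ at a crossing of
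order $\alpha$ between smooth discrete levels, a situation analysed in
detail by Hagedorn \cite{ha}. Kato \cite{ka} dealt with finitely many
arbitrary crossings, without a rate, by cutting out short intervals
around them. Theorems with no gap condition are due to Avron and Elgart
\cite{ae} and Bornemann \cite{bo}, see also \cite{te,sc}. They give a rate
only under further assumptions, such as H\"older continuity of a spectral
measure.

The dependence on a small positive gap has been much studied in connection
with quantum computation \cite{jrs,eh,ga,cu}. The estimate closest to our
upper bound is Theorem 3 of Jansen, Ruskai and Seiler \cite{jrs}, which
contains the term $\eps\int\|H'\|\,\|P'\|/g^2$. Combined with Kato's
device it already yields the upper bound $\eps^{1/(2\alpha)}$ at an
isolated crossing. For infinitely many crossings the best general result
we know is that of \cite{jmgj}, and we know of no matching lower bound in
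terms of the gap function. Numbers of statements in \cite{jmgj} refer to
the arXiv version.

\subsection{Arbitrary crossings}

Fix $a\in(0,1)$. We keep the regularity hypothesis of \cite{jmgj}, in a
slightly weaker form.

\begin{itemize}
\item[$H0)$] i) The operators $H(s)$, $s\in[0,1]$, are self-adjoint on a
separable Hilbert space. For $s\ne a$ they have a common domain $\cD$, on
which they are strongly $C^1$. There are a continuous function $\lambda$
and a nonzero orthogonal projector $P(s)$, strongly $C^2$ on $[0,1]$,
such that $H(s)P(s)=\lambda(s)P(s)$.

ii) With $Y=[P',P]$, the equations
\[
i\eps\,U'=HU,\qquad i\eps\,A'=(H+i\eps Y)A,\qquad U(0)=A(0)=1,
\]
have strongly continuous unitary solutions which preserve $\cD$ and are
strongly $C^1$ on $\cD$ for $s\neq a$.
\end{itemize}

Part ii) is automatic if $H$ is bounded and strongly continuous. Put
$Q=1-P$. The adiabatic evolution satisfies $A(s)P(0)=P(s)A(s)$
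\cite{ka,asy}, so that
\[
\|Q(1)U(1)P(0)\|\le\|U(1)-A(1)\| .
\]
Our upper bounds concern the right side and our lower bounds the left
side, which is the transition amplitude. The gap, truncated at $1$, is
\[
g(s)=\min\Big\{1,\ \dist\big(\lambda(s),\sigma(H(s)|_{\Ran Q(s)})\big)\Big\}.
\]
A \emph{weight} is a $1$-Lipschitz function $w:[0,1]\to[0,1]$ which is
positive for $s\ne a$. We say that $H$ \emph{has weight} $w$ if
\[
M=\sup_{s\ne a}\,w(s)\,\big\|H'(s)(H(s)-i)^{-1}\big\|<\infty .
\]
The integrand of (\ref{Phi}) is denoted by $\varphi(s)$. It equals $1$
where $wg^2=0$. In this subsection $C$ denotes constants depending only on
$a$, $M$ and the suprema of $|\lambda|$, $\|P'\|$ and $\|P''\|$.

\begin{lem}\label{reg}
Under H0, $H$ has a weight. For any such weight, $B=H-\lambda+P$ is
strongly $C^1$ on $\cD$ for $s\ne a$, with
\begin{equation}\label{Bprime}
w\,\|B'\phi\|\le C\big(\|B\phi\|+\|\phi\|\big),\qquad\phi\in\cD .
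\end{equation}
Moreover, $g$ is locally Lipschitz for $s\neq a$, and $w|g'|\le C$ almost
everywhere.
\end{lem}

\noindent{\bf Proof:}\\
By the closed graph theorem and uniform boundedness,
$m(s)=\|H'(s)(H(s)-i)^{-1}\|$ is locally bounded for $s\ne a$. Hence $H$
has the weight $w(s)=\inf_{t\ne a}\{|s-t|+(1+m(t))^{-1}\}$.

Let $s_0\ne a$ and let $\phi$ be a unit vector in $\Ran P(s_0)$. The
identity $\bra H(s)\phi,P(s)\phi\ket=\lambda(s)\bra\phi,P(s)\phi\ket$
shows that $\lambda$ is $C^1$ near $s_0$, with
$\lambda'(s_0)=\bra H'(s_0)\phi,\phi\ket$. Thus
$w|\lambda'|\le M|\lambda-i|$, and (\ref{Bprime}) follows.

For a unit vector $\phi\in\cD$, (\ref{Bprime}) bounds the variation of
$\log(1+\|B\phi\|)$ over an interval not containing $a$ by $C\int ds/w$.
Since $g=\inf_{\|\phi\|=1}\|B\phi\|$, the same bound holds for
$\log(1+g)$. As $g\le1$, this gives the last assertion. \ep

\begin{thm}\label{upper}
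Assume H0, and let $H$ have weight $w$. Then, for all $\eps>0$,
\[
\sup_{s\in[0,1]}\|U(s)-A(s)\|\le C\,\Phi(\eps).
\]
\end{thm}

\noindent{\bf Remarks:}\\
{\it 1)} The rank of $P$ and the set $\{g=0\}$ are arbitrary. The bound
tends to zero as soon as this set has measure zero.\\
{\it 2)} The constant in Lemma 2.1 of \cite{jmgj} contains
$\sup_s\|H'(s)(H(s)-i)^{-1}\|$. The main theorem of that paper must
therefore be read with this quantity finite, which is our case $w=1$. We
check in Section \ref{appl} that it follows from Theorem \ref{upper}. In
the Floquet models the supremum is infinite, and a weight is needed.

\medskip\noindent{\bf Proof:}\\
We use the commutator method of \cite{ka,asy,ae}, with a cutoff in time
adapted to $wg^2$. On the open set $\{s\neq a:g(s)>0\}$ the operator $B$
is invertible, $\|B^{-1}\|=1/g$, and $B^{-1}$ is strongly $C^1$ with
derivative $-B^{-1}B'B^{-1}$. On this set define
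\[
X=B^{-1}P'P+PP'B^{-1}.
\]
By (\ref{Bprime}) and $w,g\le1$,
\begin{equation}\label{Xest}
\|X\|\le C/g,\qquad\|X'\|\le C/(wg^2).
\end{equation}
We have $B^{-1}(H-\lambda)=Q$ on $\cD$, $P'P=QP'P$ and $PP'=PP'Q$.
Therefore
\begin{equation}\label{comm}
\bra H\phi_1,X\phi_2\ket-\bra\phi_1,XH\phi_2\ket=\bra\phi_1,Y\phi_2\ket,
\qquad\phi_1,\phi_2\in\cD .
\end{equation}

Let $y=wg^2/\eps$ and $\chi=\min\{1,\max\{0,2y-1\}\}$. Put $Z=\chi X$ and
$h=\chi/g$, both taken to be zero where $\chi=0$. These functions are
locally Lipschitz for $s\ne a$. We have $1-\chi\le\varphi$, and
$1/y\le2\varphi$ wherever $\chi>0$. Almost everywhere, $\chi'$ vanishes
unless $1/2<y<1$, and in that case Lemma \ref{reg} gives
\[
|\chi'|\le2\Big(\frac{|w'|}{w}+\frac{2|g'|}{g}\Big)\le\frac{C}{wg}.
\]
Together with (\ref{Xest}) this yields
\begin{equation}\label{Zest}
\|Z\|\le Ch,\qquad\eps\big(h+|h'|+\|Z'\|\big)\le C\varphi .
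\end{equation}

For $\phi_1,\phi_2\in\cD$, the evolution equations and (\ref{comm}) give,
almost everywhere,
\[
\frac{d}{ds}\bra A\phi_1,(1-i\eps Z)U\phi_2\ket
=-\big\bra A\phi_1,\big((1-\chi)Y+i\eps(Z'-YZ)\big)U\phi_2\big\ket .
\]
The right side is at most $C\varphi\,\|\phi_1\|\|\phi_2\|$ in modulus. Let
$W=A^{-1}U$, and let $I$ be $[0,a)$ or $(a,1]$. For $s,t\in I$ we obtain
\[
\|W(s)-W(t)\|\le C\,\Phi(\eps)+C\eps\sup_I h .
\]
Now $\sup_Ih\le|I|^{-1}\int_Ih+\int_I|h'|$, so the last term is at most
$C\,\Phi(\eps)$ by (\ref{Zest}). The strong continuity of $W$ at $a$ and
$W(0)=1$ complete the proof. \ep

\subsection{Optimality for every gap function}

\begin{thm}\label{lower}
Let $w$ be a weight and $\Lambda\ge1$. Let $g:\{w>0\}\to[0,1]$ be locally
Lipschitz, with $w|g'|\le\Lambda$.
\begin{itemize}
\item[i)] There is a Hamiltonian satisfying H0, with $\lambda=0$ and gap
function $g$, such that $\|H\|+w\|H'\|+\|P'\|+\|P''\|\le C(\Lambda)$ and
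\[
\|Q(1)U(1)P(0)\|\ge\Phi(\eps)/10\qquad\mbox{for all }\eps\in(0,1].
\]
\item[ii)] Let $\omega(\eps)>0$ tend to zero with $\eps$. There is a
Hamiltonian with the same gap function and the same bounds, and with $P$
of rank one, for which $\|Q(1)U(1)P(0)\|$ is not
$O(\omega(\eps)\Phi(\eps))$.
\end{itemize}
\end{thm}

\noindent{\bf Remarks:}\\
{\it 1)} By Lemma \ref{reg}, the theorem covers every gap function allowed
by H0, apart from a possible jump at $a$ when $w(a)>0$.\\
{\it 2)} The projector in i) has infinite rank. For a single value of
$\eps$, the proof gives the lower bound with $3\times3$ matrices whose gap
is at least $g$.\\
{\it 3)} Some control of $H'$ near $a$ is necessary. For
$w=e^{-1/|s-a|}$ we have $\Phi(\eps)\ge c/|\log\eps|$, whatever the gap.

\medskip
The examples are built from the following notion. Let $D(s)$ be a
bounded, strongly continuous, self-adjoint family on a Hilbert space
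$\mathcal L$, and let $v\in\mathcal L$ be a unit vector. We call $(D,v)$
\emph{resonant at $\eps$ with strength $\rho$} if $i\eps\Psi'=D\Psi$ has a
normalized solution such that
\[
\Big|\int_0^1\bra\Psi(s),v\ket\,x(s)\,ds\Big|\ge\rho
\]
for every $C^1$ function $x$ with $|x|\le1$, $|x'|\le1$ and
$\re x\ge1/2$.

\begin{lem}\label{res}
On $\C e\oplus\mathcal L$, with $\|e\|=1$, let
$J=|v\ket\bra e|-|e\ket\bra v|$ and
\begin{equation}\label{model}
H(s)=e^{sJ}\big(0\oplus D(s)\big)e^{-sJ},\qquad
P(s)=e^{sJ}|e\ket\bra e|e^{-sJ}.
\end{equation}
If $(D,v)$ is resonant at $\eps$ with strength $\rho$, then
$\|Q(1)U(1)P(0)\|\ge\rho$.
\end{lem}

\noindent{\bf Proof:}\\
Write $e^{-sJ}U(s)e=x(s)e+z(s)$ with $z(s)\in\mathcal L$. Then
\[
x'=\bra v,z\ket,\qquad z'=-\frac i\eps Dz-xv,\qquad x(0)=1,\quad z(0)=0.
\]
Since $|x|\le1$, Duhamel's formula gives $\|z(s)\|\le s$. Hence
$|x'(s)|\le s$ and $|x-1|\le1/2$. Finally
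$\bra\Psi,z\ket'=-\bra\Psi,v\ket x$, and the transition amplitude is
$\|z(1)\|\ge|\bra\Psi(1),z(1)\ket|$. \ep

To produce a resonance we prescribe the solution and then find the
Hamiltonian, as in transitionless driving \cite{be}. That small fast
oscillations can spoil adiabaticity is familiar from the discussion of
\cite{ms}. Here the oscillation is tuned to use up the allowed size of the
derivative at each time.

\begin{lem}\label{two}
Let $g,w$ be as in Theorem \ref{lower}. For each $\eps\in(0,1]$ there is a
smooth family $D_\eps(s)$ of invertible Hermitian $2\times2$ matrices with
the following properties, where $v=(1,0)$.
\begin{itemize}
\item[a)] $\|D_\eps\|+w\|D_\eps'\|\le C(\Lambda)$.
\item[b)] If $w(s)>0$, then $\|D_\eps(s)^{-1}\|^{-1}$ is at least $g(s)$,
and tends to $g(s)$ as $\eps\to0$.
\item[c)] $(D_\eps,v)$ is resonant at $\eps$ with strength
$\Phi(\eps)/10$.
\end{itemize}
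\end{lem}

\noindent{\bf Proof:}\\
Constants here depend only on $\Lambda$, and bounds on derivatives hold
almost everywhere. Set
\[
u=\max\{w,\eps\},\qquad b=\max\{g,\sqrt{\eps/u}\},\qquad q=ub ,
\]
with $b=1$ on $\{w\le\eps\}$. Then $b$ is Lipschitz,
$\sqrt\eps\le b\le1$, $u|b'|\le\Lambda$, and $\varphi=\eps/(ub^2)$.
It follows that $|q'|\le2\Lambda$ and $q|\varphi'|\le3\Lambda\varphi$.
We smooth $\varphi$ by solving
\[
q\,\vartheta'=6\Lambda\,(\varphi/2-\vartheta),\qquad
\vartheta(0)=\varphi(0)/2 .
\]
The ratio $r=2\vartheta/\varphi$ is positive and obeys
$qr'=6\Lambda(1-r)-rq\varphi'/\varphi$. The right side is negative for
$r>2$ and positive for $r<2/3$. Thus $r$ stays in $[2/3,2]$, and the
equation for $\vartheta$ gives
\begin{equation}\label{theta}
\varphi/3\le\vartheta\le\varphi\le1,\qquad
|\vartheta'|\le C\varphi/q,\qquad|\vartheta''|\le C\varphi/q^2 .
\end{equation}
Let $f(s)=\eps^{-1}\int_0^s b/\cos\vartheta$, and define
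\[
D=\begin{pmatrix}
-b\cos\vartheta&(b\sin\vartheta+i\eps\vartheta')e^{if}\\
(b\sin\vartheta-i\eps\vartheta')e^{-if}&b\cos\vartheta
\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\sin\vartheta\\ e^{-if}\cos\vartheta\end{pmatrix}.
\]
Direct multiplication shows that $i\eps\Psi'=D\Psi$.

The eigenvalues of $D$ are $\pm(b^2+\eps^2\vartheta'^2)^{1/2}$. Since
$\eps=qb\varphi$, (\ref{theta}) gives $\eps|\vartheta'|\le Cb\varphi^2$.
If $w(s)>0$, then $b(s)\to g(s)$ and $b(s)\varphi(s)^2\to0$ as
$\eps\to0$. So $D$ is bounded and satisfies b). The off-diagonal entries
are at most $Cb\varphi$ in modulus, and $\cos\vartheta>1/2$. Hence
\[
\|D'\|\le C\Big(|b'|+b|\vartheta'|+\eps|\vartheta''|
+\frac{b^2\varphi}{\eps}\Big)\le\frac Cu\le\frac Cw .
\]
Since $\sin\vartheta\ge5\vartheta/6$, every admissible $x$ satisfies
\[
\re\int_0^1\bra\Psi,v\ket x\,ds\ge\frac12\int_0^1\sin\vartheta\,ds
\ge\frac5{36}\,\Phi(\eps).
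\]

The matrix $D$ is only Lipschitz. We extend it by constants, mollify it
on a very small scale and multiply it by a constant slightly larger than
one. As $u$ and $b$ are continuous and positive, this gives a smooth
$D_\eps$ with
\[
\|D_\eps^{-1}\|\le1/b,\qquad\|D_\eps'\|\le C/u,\qquad
\|D_\eps-D\|\le\eps\,\Phi(\eps)/100 .
\]
The solution with the same initial value moves by at most
$\Phi(\eps)/100$. Thus a), b) and c) hold. \ep

\noindent{\bf Proof of Theorem \ref{lower}:}\\
i) Let $H$ and $P$ be the direct sums, over all rational $\eps\in(0,1]$,
of the operators (\ref{model}) built from $(D_\eps,v)$. By a) and
dominated convergence, $H$ is bounded, strongly continuous, and strongly
$C^1$ on $\{w>0\}$, with the stated bounds. By b) its gap is exactly $g$.
By c) and Lemma \ref{res} the lower bound holds for rational $\eps$. Both
sides are continuous in $\eps>0$, so it holds for all $\eps\in(0,1]$.

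ii) Choose $\eps_n\to0$ with $\omega(\eps_n)\le2^{-n}/n$, $n\ge1$. Put
$D=\bigoplus_nD_{\eps_n}$ and $\bar v=\bigoplus_nc_nv$, where
$c_n=\sqrt3\,2^{-n}$. A solution supported in the $n$-th summand shows
that $(D,\bar v)$ is resonant at $\eps_n$ with strength
$c_n\Phi(\eps_n)/10\ge n\,\omega(\eps_n)\Phi(\eps_n)/10$. Apply Lemma
\ref{res}. \ep

\subsection{Analytic Hamiltonians}

The Hamiltonians just constructed have no control on their second
derivatives. One could hope that more regularity restores the exponent
$1/(1+\alpha)$ of Born and Fock. This is not so.

\begin{thm}\label{analytic}
Let $g:[0,1]\to[0,1]$ be Lipschitz. Let $\ell(\eps)$ be the length of the
longest interval on which $g\le\sqrt\eps$, or zero if there is none. There
are $H$ and $P$ satisfying H0, both entire functions of $s$ with values in
the bounded operators, such that the gap lies between $cg$ and $g$ for
some $c>0$, and
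\[
\|Q(1)U(1)P(0)\|\ge\ell(\eps)/8-C\sqrt\eps\qquad
\mbox{for all }\eps\in(0,1].
\]
\end{thm}

\noindent{\bf Remarks:}\\
{\it 1)} For $g=|s-a|^\alpha$ with $\alpha>1$, the error of this example is
exactly of order $\eps^{1/(2\alpha)}$, which is much larger than
$\eps^{1/(1+\alpha)}$. It is remarked in \cite{jmgj} that the Born--Fock
rate should hold given more spectral information. We see that such
information is necessary for $\alpha>1$, and by Theorem \ref{upper}
unnecessary for $\alpha=1$.\\
{\it 2)} The argument for Theorem \ref{lower} ii) applies here too. For
$g=|s-a|^\alpha$, $\alpha>1$, it gives an analytic example with $P$ of
rank one whose error is not $O(\eps^p)$ for any $p>1/(2\alpha)$.\\
{\it 3)} We do not determine the worst analytic error for every $g$, since
$\ell(\eps)$ can be much smaller than $\Phi(\eps)$. The two have the same
exponent in the power law situations of Section \ref{appl} with $w=1$.

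\medskip
The building block is the next lemma, proved in the Appendix.

\begin{lem}\label{block}
Let $\eps\in(0,1]$, and let $I\subset[0,1]$ be a closed interval with
$|I|\ge\sqrt\eps$. There are a unit vector $v$ and a self-adjoint family
\[
D(s)=D_0+sD_1+e^{is}D_2+e^{-is}D_2^*,\qquad\|D_j\|\le C,
\]
such that $\|D(s)^{-1}\|\le23/(\sqrt\eps+\dist(s,I))$, and $(D,v)$ is
resonant at $\eps$ with strength $|I|/8-C\sqrt\eps$. The constant $C$ is
absolute.
\end{lem}

\noindent{\bf Proof of Theorem \ref{analytic}:}\\
Let $\Lambda\ge1$ be a Lipschitz constant for $g$. For each rational
$\eps\in(0,1]$ with $\ell(\eps)\ge\sqrt\eps$, apply Lemma \ref{block} to
a longest interval $I$ on which $g\le\sqrt\eps$, and form (\ref{model}).
There is at least one such $\eps$, namely $\eps=1$. Since
$g(s)\le\sqrt\eps+\Lambda\dist(s,I)$, each block has gap at least
$g/(23\Lambda)$. For each rational $t\in[0,1]$, take also the block
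\[
\begin{pmatrix}s-t&g(t)\\ g(t)&t-s\end{pmatrix},
\]
on which we set $P=0$. The infimum over $t$ of the moduli of their
eigenvalues lies between $g(s)/(2\Lambda)$ and $g(s)$. The direct sum of
all the blocks is entire, by the uniform bounds on the $D_j$, and has the
required gap. Lemma \ref{res} gives the lower bound for rational $\eps$,
the case $\ell(\eps)<\sqrt\eps$ being trivial. The left side is continuous
in $\eps$ and $\ell$ is nondecreasing, so we conclude by approximating
$\eps$ from above. \ep

\section{Application}\label{appl}

Let us first recover Theorem 2.1 of \cite{jmgj}, with $w=1$. There, each
side of $a$ is cut into intervals $I_k$ with endpoints $u_{k-1}$ and
$u_k$. On an interval $V_k\subset I_k$ containing $o_k$ the gap is at least
$G_k|s-o_k|^\alpha$, and on $I_k\setminus V_k$ it is at least its
supremum over $V_k$. Let $\Delta_k$ be the larger distance from $o_k$ to
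an endpoint of $I_k$. For certain numbers $\tau_k\ge\Delta_k/G_k^2$, put
$r_k=(\eps\tau_k)^{1/(1+2\alpha)}$. The integer $K$ is the largest with
$\sum_{k\le K}r_k\le|u_K-a|$, and it is assumed that
$\varsigma r_k\le|V_k|/2$ for $k\le K$ and some fixed $\varsigma>0$. The
conclusion is an error $O(|u_K-a|)$ from each side.

Under these hypotheses, for $k\le K$, the gap is at least
$G_k(\varsigma r_k)^\alpha$ at all points of $I_k$ with
$|s-o_k|\ge\varsigma r_k$. Therefore
\[
\int_{I_k}\varphi\,ds\le2\varsigma r_k
+\frac{2\eps\Delta_k}{G_k^2(\varsigma r_k)^{2\alpha}}+\eps|I_k|
\le Cr_k+\eps|I_k| .
\]
We sum over $k\le K$, use $\varphi\le1$ on the rest, and note that
$\eps\le Cr_1$. The contribution of this side to $\Phi(\eps)$ is
$O(|u_K-a|)$, as required.

We now compute $\Phi$ for power laws. The notation $f_1\asymp f_2$ means
that the ratio lies between two positive constants.

\begin{prop}\label{power}
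Assume H0, and let $H$ have weight $w$. Suppose that each side of $a$ is
divided into consecutive intervals $I_k$, $k\ge1$, accumulating at $a$,
with $|I_k|\asymp k^{-\beta-1}$ and $\beta>0$. Suppose that for some
$o_k\in I_k$ and $\alpha>1/2$,
\begin{equation}\label{pl}
g(s)\ge c\,k^\gamma|s-o_k|^\alpha,\qquad w(s)\ge c\,k^{-\kappa},
\qquad s\in I_k .
\end{equation}
Set $\nu=(2\gamma-\kappa)/(2\alpha)$. Then, as $\eps\to0$,
\[
\sup_s\|U(s)-A(s)\|\le C\begin{cases}
\eps^{1/(2\alpha)}&\mbox{if }\nu>1,\\
\eps^{1/(2\alpha)}|\log\eps|&\mbox{if }\nu=1,\\
\eps^{\beta/(2\alpha(\beta+1-\nu))}&\mbox{if }\nu<1.
\end{cases}
\]
If (\ref{pl}) also holds with the inequalities reversed and another
constant, then $\Phi(\eps)$ is exactly of the displayed order.
\end{prop}

\noindent{\bf Proof:}\\
Since $2\alpha>1$, the integral of $\min\{1,(r/|s-o_k|)^{2\alpha}\}$ over
$I_k$ is comparable to $\min\{|I_k|,r\}$. Taking
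$r=\eps^{1/(2\alpha)}k^{-\nu}$, we get
\[
\Phi(\eps)\le C\sum_{k\ge1}\min\big\{k^{-\beta-1},
\eps^{1/(2\alpha)}k^{-\nu}\big\},
\]
and the reverse inequality under the reversed assumptions. For $\nu>1$
the sum is of order $\eps^{1/(2\alpha)}$. For $\nu\le1$, split it at
$K=\eps^{-1/(2\alpha(\beta+1-\nu))}$. The terms with $k>K$ contribute an
amount of order $K^{-\beta}$. The others contribute an amount of order
$K^{-\beta}$ if $\nu<1$, and $K^{-\beta}\log K$ if $\nu=1$. \ep

\noindent{\bf Remarks:}\\
{\it 1)} Let $w=1$, $\kappa=0$ and $g(o_k)=0$. Lemma \ref{reg} then forces
$\alpha\ge1$ and $\gamma\le(\alpha-1)(\beta+1)$. In this range our
exponent $p$, and the exponent $p_0$ of \cite[Proposition 3.1]{jmgj} for
$|V_k|\asymp|I_k|$, are
\[
p=\min\Big\{\frac1{2\alpha},\frac{\beta}{2\alpha(\beta+1)-2\gamma}\Big\},
\qquad
p_0=\min\Big\{\frac1{1+2\alpha},\frac{\beta}{2\alpha(\beta+1)-2\gamma}\Big\},
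\]
up to small losses when the two entries of a minimum agree. Thus $p>p_0$
exactly when $\beta+2\gamma>2\alpha$. By Theorem \ref{lower}, $p$ is
optimal throughout the range.\\
{\it 2)} In the same range, with two-sided bounds in (\ref{pl}), we have
$p<1/2$ and $\ell(\eps)\ge c\,\eps^p$. Indeed, for $\nu\ge1$ one uses an
interval around $o_1$, and for $\nu<1$ the union of the $I_k$ with
$k\ge CK$. By Theorem \ref{analytic}, $p$ is also optimal among analytic
Hamiltonians.

\section{Examples}\label{examples}

The two-level Floquet models of \cite{jmgj} act on
$L^2(\mathbb S^1,\C^2)$ and have the form
\begin{equation}\label{K}
K(s)=\Upsilon(s,\theta)\Big(-is\frac{\partial}{\partial\theta}
+\frac{\aleph(s)}2\diag(1,-1)\Big)\Upsilon(s,\theta)^{-1},
\qquad s\in[-S,S].
\end{equation}
Here $\Upsilon$ is a smooth unitary matrix, periodic in $\theta$, and
$\aleph$ is $C^2$ with $\aleph(0)>0$. The eigenvalues are
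$\lambda_{\pm,k}=ks\pm\aleph(s)/2$, $k\in\mathbb Z$. The eigenvector
$\psi_{\pm,k}$ is $e^{ik\theta}$ times the corresponding column of
$\Upsilon$. One follows $\lambda_{+,0}$. The change of time interval is
immaterial, and the role of $a$ is played by $0$.

It is shown in \cite{jmgj} that near $0$ the gap is comparable to
$k|s-o_k|$ on intervals of length comparable to $k^{-2}$, where
$|o_k|\asymp1/k$. Since $K'=-i\partial/\partial\theta$ up to a bounded
operator, $\|K'(K-i)^{-1}\|\asymp1/|s|$ there. Proposition \ref{power}
applies with $\alpha=\beta=\gamma=\kappa=1$ and gives
$\Phi(\eps)\asymp\eps^{1/3}$. This proves the bound announced in
\cite{jmgj}, and by Theorem \ref{lower} nothing better follows from the
gap and the weight.

The gap function does not record, however, that different crossings
involve different levels. To use this we add a hypothesis in the spirit of
Born and Fock.

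\begin{itemize}
\item[$H1)$] There are an orthonormal basis $(e_n)_{n\ge0}$ and a strongly
$C^1$ unitary family $V(s)$ such that $\psi_n=Ve_n$ is an eigenvector of
$H$ with a $C^2$ eigenvalue $\lambda_n$, and $P=|\psi_0\ket\bra\psi_0|$.
For $n\ge1$, all zeros of $d_n=\lambda_n-\lambda_0$ are simple. There is
$c>0$ such that $\inf_s|d_n'(s)|\ge c$ for all but finitely many $n$.
\end{itemize}

\begin{thm}\label{levels}
Under H0 and H1, $\sup_s\|U(s)-A(s)\|=O(\sqrt\eps)$.

Suppose in addition that each $d_n$ has at most one zero $o_n$, which is
not an endpoint, and that $\{\lambda_n=\lambda_m\}$ has measure zero for
$n\ne m$. Then
\begin{equation}\label{asym}
\lim_{\eps\to0}\frac{\|Q(1)U(1)\psi_0(0)\|^2}{\eps}
=2\pi\sum_n\frac{|\bra\psi_n(o_n),\psi_0'(o_n)\ket|^2}{|d_n'(o_n)|}<\infty,
\end{equation}
where the sum runs over the levels that cross $\lambda_0$.
\end{thm}

\noindent{\bf Remark:}\\
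Each term of (\ref{asym}) is the classical contribution of one crossing
\cite{bf,ha}. The theorem says that infinitely many of them add, with no
decay assumption on the couplings. The first part is proved by an
integration by parts in the interaction picture, as in
\cite[Lemma 1]{bfgy}.

\medskip\noindent{\bf Proof:}\\
Let $\Gamma=V^*V'$. We may take $V(0)=1$ and, after changing the phases of
the $\psi_n$, $\bra e_n,\Gamma e_n\ket=0$ for all $n$. The vector
$v=\Gamma e_0=V^*P'\psi_0$ is $C^1$ and orthogonal to $e_0$. Put
$Q_0=Q(0)$ and
\[
E(s)=\diag\Big(e^{\frac i\eps\int_0^sd_n}\Big),\qquad
\widetilde\Gamma=E\Gamma E^*,\qquad
\widetilde U=e^{\frac i\eps\int_0^s\lambda_0}EV^*U,
\]
where $d_0=0$, and define $\widetilde A$ from $A$ in the same way. Taking
components in the basis $(e_n)$, one finds
\begin{equation}\label{inter}
\widetilde U'=-\widetilde\Gamma\widetilde U,\qquad
\widetilde A'=-Q_0\widetilde\Gamma Q_0\widetilde A .
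\end{equation}
The generators are bounded uniformly in $\eps$. The operator
$W=A^*U=\widetilde A^*\widetilde U$ satisfies
\begin{equation}\label{Wprime}
W'=-\widetilde A^*\big(|Ev\ket\bra e_0|-|e_0\ket\bra Ev|\big)\widetilde U .
\end{equation}

Van der Corput's lemma \cite[Ch.~VIII]{st} states that
$|\int e^{if/\eps}|\le8\sqrt{\eps/c}$ on any interval where $|f''|\ge c$.
For the finitely many exceptional $n$ we use it near the zeros of $d_n$
and integrate by parts elsewhere. Hence the diagonal operator
$\int_0^sEQ_0$ has norm at most $C\sqrt\eps$. One more integration by
parts gives, for any $C^1$ vector $\xi(s)$ orthogonal to $e_0$,
\begin{equation}\label{vdc}
\Big\|\int_0^sE\xi\Big\|\le C\sqrt\eps\,\sup\big(\|\xi\|+\|\xi'\|\big).
\end{equation}
Now integrate (\ref{Wprime}) by parts, taking the primitive of $Ev$. By
(\ref{inter}) and (\ref{vdc}), $\|W(s)-1\|\le C\sqrt\eps$. This is the
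first assertion.

For the second, the transition amplitude is $\|Q_0W(1)e_0\|$, and
(\ref{Wprime}) gives
\[
Q_0W(1)e_0=-\int_0^1T\,Ev\,ds,\qquad
T=\bra e_0,\widetilde Ue_0\ket\,\widetilde A^* .
\]
Both $T$ and $T'$ are bounded uniformly in $\eps$. We claim that
$T(s)e_n\to e_n$ uniformly in $s$, for each $n$. The scalar factor equals
$\bra e_0,We_0\ket$ and tends to $1$. Each component of
$\int_0^s\widetilde\Gamma e_n$ tends to zero uniformly, by the
Riemann--Lebesgue lemma, because the diagonal entry vanishes and
$\lambda_m\neq\lambda_n$ almost everywhere. The vectors $\Gamma(s)e_n$
form a compact set, so the convergence holds in norm. Integrating
$(\widetilde A^*)'e_n=\widetilde A^*Q_0\widetilde\Gamma Q_0e_n$ by parts
proves the claim.

Let $v_n=\bra e_n,v\ket=\bra\psi_n,\psi_0'\ket$. We have
\[
\sum_n\sup_s|v_n|^2\le C\int_0^1\big(\|v\|^2+\|v'\|^2\big)\,ds,
\]
so the series in (\ref{asym}) converges. By (\ref{vdc}) and an integration
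by parts, dropping the components $n>N$ of $v$ changes
$\eps^{-1/2}\int TEv$ by at most a constant times the $C^1$ norm of the
dropped part. This tends to zero as $N\to\infty$, by compactness. We may
therefore assume that $v$ has finitely many components.

Put $F_n(s)=\eps^{-1/2}\int_0^s\bra e_n,Ev\ket$. These functions are
bounded uniformly in $\eps$. If $d_n$ has no zero, then $F_n\to0$
uniformly. Otherwise the stationary phase formula gives, for $s\ne o_n$,
\[
F_n(s)=b_n(\eps)\,\mathbf 1_{\{s>o_n\}}+o(1),\qquad
|b_n(\eps)|^2=\frac{2\pi|v_n(o_n)|^2}{|d_n'(o_n)|}.
\]
By dominated convergence,
\[
\int_0^1F_n'\,Te_n\,ds=F_n(1)T(1)e_n-\int_0^1F_n\,T'e_n\,ds
=b_nT(o_n)e_n+o(1)=b_ne_n+o(1).
\]
The $e_n$ are orthonormal, and (\ref{asym}) follows. \ep

\begin{cor}\label{floq}
Let $S\sup|\aleph'|<\inf\aleph$ on $[-S,S]$. Then every model (\ref{K})
has adiabatic error $O(\sqrt\eps)$. If $\pm S$ are not crossing times, its
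transition probability is given by (\ref{asym}).
\end{cor}

\noindent{\bf Proof:}\\
Take $V=\Upsilon$, and for $\cD$ the Sobolev space
$H^1(\mathbb S^1,\C^2)$. The generators in (\ref{inter}) are bounded and
strongly continuous on $\cD$, so their Dyson series converge there. This
gives H0 ii), and H0 i) is clear. The differences $d_n$ are the functions
$ks$, $k\ne0$, and $ks-\aleph(s)$, $k\in\mathbb Z$. If the latter has a
zero, then $|k|\ge\inf\aleph/S>\sup|\aleph'|$, so its derivative never
vanishes. The derivatives are uniformly large for large $|k|$. Finally,
the difference of any two levels is, up to sign, one of these functions.
All hypotheses of Theorem \ref{levels} hold. \ep

The order $\sqrt\eps$ is attained by the modified rotating wave model of
\cite{jmgj}. There $\aleph=\eta+s$, with
$\eta=((s-\omega_0)^2+\Omega^2)^{1/2}$ and $\Omega>0$, and
\[
\Upsilon=\begin{pmatrix}e^{ix}\cos z&-e^{-iy}\sin z\\
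e^{iy}\sin z&e^{-ix}\cos z\end{pmatrix},\qquad
x=-\frac\rho2\sin\theta,\qquad y=\theta+x .
\]
The angle $z(s)$ is determined by $\cos2z=(\omega_0-s)/\eta$ and
$\sin2z=\Omega/\eta$, and we take $\rho\ne0$ constant. Then
\[
z'=\frac{\Omega}{2\eta^2},\qquad
\psi_{+,0}'=z'\,e^{i\theta-i\rho\sin\theta}\,\psi_{-,0}.
\]
The couplings to the levels $\psi_{+,k}$ vanish, and
$|\bra\psi_{-,k+1},\psi_{+,0}'\ket|=z'|J_k(\rho)|$, where $J_k$ is the
Bessel function. The corresponding level difference is $ks-\eta(s)$. As
$|\eta'|<1$, it has exactly one real zero $o_k$ for each $k\ne0$, which is
simple, and none for $k=0$. So here $S$ need not be small. If $\pm S$ are
not crossing times, the probability of leaving the level $\lambda_{+,0}$
between $-S$ and $S$ is
\[
\frac{\pi\Omega^2\,\eps}{2}\sum_{k\ne0,\ |o_k|<S}
\frac{J_k(\rho)^2}{\eta(o_k)^4\,|k-\eta'(o_k)|}+o(\eps).
\]
The sum is positive, because $o_k\to0$ and $J_k(\rho)\ne0$ for large
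$|k|$. The adiabatic error of this model is therefore exactly of order
$\eps^{1/2}$.

\appendix
\section{Appendix}

We prove Lemma \ref{block}. The operator $D$ has two ingredients. The
first is a finite chain with a gap of order $\sqrt\eps$, which
nevertheless has a solution with a constant component. The second is a
half-infinite chain of Su--Schrieffer--Heeger type \cite{ssh}. It has an
edge state for $s$ inside $I$ and opens a gap outside $I$.

\medskip\noindent{\it The finite chain.}
Let $n=\lceil\eps^{-1/2}\rceil$, so that $n^{-2}\le\eps$ and
$n\le2\eps^{-1/2}$. For $y=(y_0,\dots,y_n)\in\C^{n+1}$, put
$\tilde y_0=n^{-1/2}y_0$ and $\tilde y_j=y_j$ for $j\ge1$. Define
$(Ny)_j=jy_j$, and define $\nabla(s):\C^{n+1}\to\C^n$ by
\[
(\nabla(s)y)_j=\tilde y_j-e^{-is}\tilde y_{j-1},\qquad1\le j\le n .
\]
On $\C^{n+1}\oplus\C^n$ let
\[
F(s)=\begin{pmatrix}\eps N&\nabla(s)^*\\ \nabla(s)&-1/n\end{pmatrix}.
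\]
Let $\zeta_0=2^{-1/2}$ and $\zeta_j=(2n)^{-1/2}e^{-ijs}$ for $j\ge1$. Then
$\nabla\zeta=0$, and the unit vector $\psi=(\zeta,0)$ satisfies
\begin{equation}\label{chain}
i\eps\psi'=F\psi,\qquad\|F\psi\|\le\eps n\le2\sqrt\eps .
\end{equation}

For $0\le j\le n$ and $1\le k\le n$, the Cauchy--Schwarz inequality gives
$|\tilde y_j|^2\le2|y_k|^2+2n\|\nabla y\|^2$. Averaging over $k$ with
weights proportional to $k$, we get
$|\tilde y_j|^2\le4n^{-2}\bra y,Ny\ket+2n\|\nabla y\|^2$. Since
$\|y\|^2\le2n\max_j|\tilde y_j|^2$, it follows that
\[
\eps N+\frac n2\,\nabla^*\nabla\ge\frac1{8n}.
\]
Suppose that $F$ has an eigenvalue $\mu$ with $|\mu|<1/(8n)$. Eliminating
the second component gives $y\ne0$ with
$\big(\eps N+(\mu+1/n)^{-1}\nabla^*\nabla\big)y=\mu y$. This contradicts
the last inequality. Hence $F^2\ge1/(64n^2)\ge\eps/256$.

\medskip\noindent{\it The half-infinite chain.}
Write $I=[s_0-r,s_0+r]$ and $t=(s-s_0)/r$. Let $\Sigma$ be the backward
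shift on $\ell^2(\{0,1,\dots\})$, and let $T(s)=r(\Sigma-t)$. Both $T^*T$
and $TT^*$ are at least $\dist(s,I)^2$. On two copies of the tensor
product of the two spaces, define
\[
D=\begin{pmatrix}F\otimes1&1\otimes T^*\\ 1\otimes T&-F\otimes1\end{pmatrix}.
\]
This family has the required form. Its square is block diagonal, and
$D^2\ge\eps/256+\dist(s,I)^2$. The bound on $D^{-1}$ follows.

For $|t|<1$ the kernel of $T$ is spanned by the real unit vector
$\xi=\sqrt{1-t^2}\,(t^j)_{j\ge0}$. Since $\Sigma^*$ is an isometry, $T^*$
is bounded below by $r(1-|t|)$, so its range is $\xi^\perp$. This range
contains $\xi'=d\xi/ds$. Thus $\pi=(TT^*)^{-1}T\xi'$ solves
$T^*\pi=\xi'$. By scaling, $\|\pi\|\le Cr^{-2}$ and $\|\pi'\|\le Cr^{-3}$
for $|t|\le9/10$.

\medskip\noindent{\it The resonance.}
Set $\Psi_1=(\psi\otimes\xi,\ i\eps\,\psi\otimes\pi)$. By (\ref{chain}),
\[
i\eps\Psi_1'-D\Psi_1=\big(0,\ 2i\eps\,F\psi\otimes\pi
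-\eps^2\psi\otimes\pi'\big).
\]
As $r\ge\sqrt\eps/2$, this has norm at most $C\eps^{3/2}r^{-2}$ for
$|t|\le9/10$. Let $\Psi$ be the exact solution equal to
$(\psi\otimes\xi,0)$ at $s_0$. It is normalized, and Duhamel's formula
gives $\|\Psi-\Psi_1\|\le C\sqrt\eps/r$ for $|t|\le9/10$.

Let $v$ lie in the first copy and be the tensor product of the basis
vectors of index $0$ in $\C^{n+1}$ and $\ell^2$. Then
$\bra\Psi_1,v\ket=\sqrt{(1-t^2)/2}$. Let $x$ be as in the definition of
resonance. Since $\int_{-9/10}^{9/10}\sqrt{1-t^2}\,dt>3/2$, we have
\[
\re\int_{|t|\le9/10}\bra\Psi,v\ket x\,ds\ge\frac r2-C\sqrt\eps .
\]
The rest of $I$ has length $r/5$ and contributes at most $r/5$ in modulus.
Outside $I$ we write
$\bra\Psi,v\ket x=-i\eps\bra\Psi',xD^{-1}v\ket$ and integrate by parts.
Using the bound on $D^{-1}$ and $\|D'\|\le C$, we find that this part is
at most
\[
C\eps\Big(\eps^{-1/2}+\int_0^\infty\frac{d\tau}{(\sqrt\eps+\tau)^2}\Big)
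\le C\sqrt\eps .
\]
The real part of the whole integral is therefore at least
$r/4-C\sqrt\eps=|I|/8-C\sqrt\eps$. \ep

\end{document}
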